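\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spt}{spt}
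\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title[Uniqueness in the obstacle problem for the PME]{Uniqueness and minimality of weak solutions to the obstacle problem for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m>0$ and every bounded open set, we prove that the obstacle problem for $\partial_tu=\Delta u^m$ has exactly one weak solution, and that it is the minimal supersolution above the obstacle $\psi$. We assume only that $\psi^m$ is the sum of a continuous function and a Sobolev function with time derivative in $L^{(m+1)/m}$. This answers a question of Avelin and Lukkari. In dimensions $n\ge2$ the exponent $(m+1)/m$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonnegative solutions of the porous medium equation (PME)
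\begin{equation}\label{eq:pme}
\partial_t u-\Delta u^m=0
\end{equation}
in a cylinder $\Omega_T=\Omega\times(0,T)$. We treat the whole range $0<m<\infty$, which contains both fast and slow diffusion. The books \cite{DK,Vaz} give the background on this equation.

In the obstacle problem the solution is forced to lie above a given function $\psi$, and \eqref{eq:pme} is required only where this constraint is inactive. There are two established ways to make this precise. A \emph{weak solution} is defined by a variational inequality, whereas the \emph{minimal supersolution} is the smallest supercaloric function above $\psi$.

Weak solutions were constructed in \cite{AltL,BLS,Sch1,Sch2}. The available existence theory is built on the hypothesis
\begin{equation}\label{eq:intro-sob}
\psi^m\in L^2(0,T;H^1(\Omega)),\qquad \partial_t\psi^m\in L^{\frac{m+1}{m}}(\Omega_T),
\end{equation}
and it leaves uniqueness open. The minimal supersolution is unique by definition and is available for much rougher obstacles, see \cite{AvLu,KLS}. For the parabolic $p$-Laplace equation the two notions were compared by Lindqvist and Parviainen \cite{LP}. For the PME with $m>1$, Avelin and Lukkari \cite{AvLu} proved that the minimal supersolution above a sufficiently regular obstacle is a weak solution, and they posed the converse as an open problem. Moring and Scheven \cite[Theorem 5.2]{MS} proved the converse for $0<m<1$, when $\Omega$ is of class $C^{2,\alpha}$ and $\psi$ is compactly supported, H\"older continuous and satisfies \eqref{eq:intro-sob}.

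More recently, uniqueness has been obtained for entropy and kinetic formulations of the obstacle problem \cite{DuLiu,Liu,LiuZhang}. In particular, Liu \cite{Liu} proves comparison and minimality for renormalized entropy solutions of doubly nonlinear equations with a continuous, time independent obstacle. In these formulations the contact condition is built into a family of entropy inequalities. To our knowledge, it has not been shown that every solution of the variational inequality satisfies them.

Our main result, Theorem~\ref{thm:main}, states that the two notions coincide for every $m>0$ and every bounded open set $\Omega$, as soon as
\[
\psi^m=\text{(continuous)}+\text{(locally of class \eqref{eq:intro-sob})}+\text{(nonincreasing in time)}.
\]
Thus either continuity or \eqref{eq:intro-sob} is enough by itself. The obstacle may be unbounded, and it need not vanish near the boundary. If the first two terms have the stated regularity up to the boundary and the third is absent, we also prove that a weak solution exists. Uniqueness holds for general initial and lateral data as well (Corollary~\ref{cor:unique}).

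It is natural to ask whether any hypothesis on the obstacle is needed. One half of the equivalence holds without any regularity: the minimal supersolution above a measurable obstacle solves the variational inequality whenever a comparison map exists (Theorem~\ref{thm:min}). The other half fails. For $n\ge2$ we construct a bounded, lower semicontinuous, compactly supported obstacle with two weak solutions, although $\psi^m\in L^2(0,T;H^1_0(\Omega))$ and $\partial_t\psi^m\in L^p(\Omega_T)$ for every $p<\frac{m+1}{m}$ (Theorem~\ref{thm:counter}). So the exponent in \eqref{eq:intro-sob} is optimal, and continuity cannot be relaxed to lower semicontinuity.

In Section~\ref{sec:weak} we extract from the variational inequality a contact condition expressed by averages over past times. Section~\ref{sec:comp} turns this condition into a comparison principle. The minimal supersolution is constructed in Section~\ref{sec:min} by penalization, following the approach of Mignot and Puel \cite{MP} to linear problems. The main theorem is proved in Section~\ref{sec:conn}, and the counterexample is given in Section~\ref{sec:counter}.

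The comparison arguments in \cite{AvLu,MS} multiply a solution by a constant close to one and then solve a dual problem outside the contact set. This requires positivity on the contact set, which is recovered in \cite{MS} from a property special to fast diffusion. We do not remove the contact set. Instead we prove the Kato inequality
\[
\partial_t(u-v)_+\le\Delta(u^m-v^m)_+
\]
in the whole cylinder, for a weak solution $u$ and a supersolution $v\ge\psi$. Such inequalities are a standard route to uniqueness for degenerate equations without obstacles \cite{Car,Otto}, where they are derived by doubling of variables. Here $u$ and $v$ carry measures as source terms, as in the linear theory of Pierre \cite{Pierre}, and we argue differently. We truncate both functions from above and below, which makes the equation uniformly parabolic and changes the sources in a controlled way. We then test the equation for $u$ with an average over the past, and the equation for $v$ with an average over the future. The first choice matches the contact condition, and the second gives the time jumps of $v$ a favourable sign. The use of convexity together with difference quotients in time goes back to Alt and Luckhaus \cite{AltL}.

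\section{Preliminaries}\label{sec:prelim}

Throughout, $m>0$, $q:=\frac{m+1}{m}$, $0<T<\infty$, and $\Omega\subset\R^n$ is bounded and open. The symbol $\iint$ without a domain denotes the integral over $\Omega_T$ with respect to $\mathrm{d}x\dd t$. We write $a\wedge b=\min\{a,b\}$ and
\[
\cV:=L^2(0,T;H^1(\Omega))\cap L^q(\Omega_T),\qquad
\cW:=\{w\in\cV:\partial_tw\in L^q(\Omega_T)\}.
\]
Note that $\cW\subset C([0,T];L^q(\Omega))$. The subscript $\loc$ indicates the local versions of these spaces, and the subscript $c$ indicates compact support in $\Omega_T$.

Let $u\ge0$ satisfy $u^m\in\cV_\loc$. Then $u\in L^{m+1}_\loc(\Omega_T)$, and $m+1$ is the exponent conjugate to $q$. For $\varphi\in\cW_c$ and $\zeta\in C_0^\infty(\Omega_T)$ we may therefore define
\begin{align*}
\cL_u(\varphi)&:=\iint\big(-u\,\partial_t\varphi+\nabla u^m\cdot\nabla\varphi\big),\\
\cE_u(\zeta)&:=\iint\big(-\tfrac1{m+1}u^{m+1}\partial_t\zeta+\nabla u^m\cdot\nabla(\zeta u^m)\big).
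\end{align*}
Formally, $\cE_u(\zeta)=\cL_u(\zeta u^m)$.

\begin{definition}
A function $u\ge0$ with $u^m\in\cV_\loc$ is a \emph{weak supersolution} of \eqref{eq:pme} if $\cL_u(\varphi)\ge0$ for all nonnegative $\varphi\in C_0^\infty(\Omega_T)$. It is a \emph{weak solution} of \eqref{eq:pme} in an open set $D$ if $\cL_u(\varphi)=0$ for all $\varphi\in C_0^\infty(D)$.
\end{definition}

By mollification, a weak supersolution satisfies $\cL_u(\varphi)\ge0$ for all nonnegative $\varphi\in\cW_c$. Consequently
\begin{equation}\label{eq:order0}
|\cL_u(\varphi)|\le\|\varphi\|_\infty\,\cL_u(\chi)
\end{equation}
if $\varphi\in\cW_c$ is bounded and $0\le\chi\in C_0^\infty(\Omega_T)$ equals $1$ on $\spt\varphi$.

\begin{definition}
A lower semicontinuous function $v\colon\Omega_T\to[0,\infty]$ that is finite on a dense set is \emph{supercaloric} if it has the following property. Whenever $Q\Subset\Omega_T$ is a cylinder and $g\in C(\overline Q)$ is a weak solution in $Q$ with $g\le v$ on the parabolic boundary of $Q$, we have $g\le v$ in $Q$.
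\end{definition}

We set $u_*(x,t):=\essliminf_{(y,s)\to(x,t)}u(y,s)$. For the next theorem see \cite{AvLu0,BBGS,KL} when $m\ge1$, and \cite{Liao,MSch} when $0<m<1$.

\begin{theorem}\label{thm:known}
\textup{(i)} If $u$ is a weak supersolution, then $u_*=u$ a.e.\ and $u_*$ is supercaloric.

\textup{(ii)} If $v$ is supercaloric, then $v_*=v$ everywhere, and $v\wedge k$ is a weak supersolution for every $k>0$.
\end{theorem}

We also need the classical theory of the Dirichlet problem with a bounded source, see \cite[Chapters 5 and 6]{Vaz} and \cite{AltL,Otto}.

\begin{theorem}\label{thm:source}
Let $U\subset\R^n$ be a smooth bounded open set and $0\le F\in L^\infty(U_T)$. There is a unique bounded function $u_F\ge0$ with $u_F\in C([0,T];L^1(U))$, $u_F(\cdot,0)=0$ and $u_F^m\in L^2(0,T;H^1_0(U))$ that solves $\partial_tu_F-\Delta u_F^m=F$ in distributions. Moreover,
\[
\|u_F(\cdot,t)-u_{\tilde F}(\cdot,t)\|_{L^1(U)}\le\|F-\tilde F\|_{L^1(U\times(0,t))}.
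\]
\end{theorem}

Let $\tau_hf(x,t):=f(x,t+h)$. For $h>0$ the past and future Steklov averages are
\[
[f]_h^-(x,t):=\frac1h\int_{t-h}^tf(x,s)\dd s,\qquad
[f]_h^+(x,t):=\frac1h\int_t^{t+h}f(x,s)\dd s .
\]
They are used on compact subsets of $\Omega_T$ and for small $h$. They map $\cV_c$ into $\cW_c$, satisfy $\partial_t[f]_h^\pm=\pm\frac1h(\tau_{\pm h}f-f)$, and converge to $f$ in $\cV_\loc$ or $\cW_\loc$ if $f$ belongs to that space. Finally, we define
\begin{align*}
I(r,s)&:=\int_s^r(\xi^m-s^m)\dd\xi\ge0\qquad(r,s\ge0),\\
\cD_h^\pm(u,\zeta)&:=\frac1h\iint\zeta\,I(u,\tau_{\pm h}u).
\end{align*}

\begin{lemma}\label{lem:steklov}
Let $u\ge0$, $u^m\in\cV_\loc$, $f\in\cV_c$ and $\zeta\in C_0^\infty(\Omega_T)$. As $h\downarrow0$,
\begin{align}
\cL_u([f]_h^-)&=\frac1h\iint(\tau_hu-u)f+\iint\nabla u^m\cdot\nabla f+o(1),\label{eq:past}\\
\cL_u([f]_h^+)&=\frac1h\iint(\tau_hu-u)\,\tau_hf+\iint\nabla u^m\cdot\nabla f+o(1),\label{eq:future}\\
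\cL_u(\zeta[u^m]_h^\pm)&=\cE_u(\zeta)\pm\cD_h^\pm(u,\zeta)+o(1).\label{eq:defect}
\end{align}
\end{lemma}

\begin{proof}
The first two formulas follow by shifting the time variable. For the third, the identity $r(s^m-r^m)=\frac m{m+1}(s^{m+1}-r^{m+1})-I(r,s)$ gives
\begin{align*}
-\iint\zeta u\,\partial_t[u^m]_h^\pm
&=\mp\frac{m}{m+1}\,\frac1h\iint\zeta\,(\tau_{\pm h}u^{m+1}-u^{m+1})\pm\cD_h^\pm(u,\zeta)\\
&=\frac m{m+1}\iint u^{m+1}\partial_t\zeta\pm\cD_h^\pm(u,\zeta)+o(1).
\end{align*}
The remaining terms of $\cL_u(\zeta[u^m]_h^\pm)$ tend to $\iint(-u^{m+1}\partial_t\zeta+\nabla u^m\cdot\nabla(\zeta u^m))$.
\end{proof}

The next lemma controls the effect of truncation on a supersolution.

\begin{lemma}\label{lem:trunc}
Let $u$ be a weak supersolution and let $Q\Subset\Omega_T$ be open.
\begin{enumerate}
\item[(i)] For every $k>0$ the function $u\wedge k$ is a weak supersolution.
\item[(ii)] There are sequences $b_i\to\infty$ and $\eps_i\to0$ such that
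\[
\cL_{u\wedge b_i}(\varphi)\le\cL_u(\varphi)+\eps_i\|\varphi\|_\infty
\]
for all bounded nonnegative $\varphi\in\cW_c$ supported in $Q$.
\item[(iii)] For the same $\varphi$ and every $a>0$ we have $\cL_{u\wedge a}(\varphi)\le c\,(a+a^m)\|\varphi\|_\infty$, where $c$ depends only on $Q$ and $\Omega_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By mollification it suffices to consider $0\le\varphi\in C_0^\infty(Q)$. Let $s\colon[0,\infty)\to[0,1]$ be monotone and piecewise linear. Put $S(r)=\int_0^rs(\xi^m)\dd\xi$ and $f=\varphi s(u^m)$. If $s$ is nondecreasing, then $S$ is convex and
\[
(\tau_hu-u)\,s(u^m)\le\tau_hS(u)-S(u).
\]
In this case we use $\cL_u([f]_h^-)\ge0$ and \eqref{eq:past}. If $s$ is nonincreasing, the same inequality holds with $\tau_hs(u^m)$ in place of $s(u^m)$, and we use $\cL_u([f]_h^+)\ge0$ and \eqref{eq:future}. In both cases, letting $h\downarrow0$ yields
\begin{equation}\label{eq:renorm}
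\iint\big(-S(u)\partial_t\varphi+s(u^m)\nabla u^m\cdot\nabla\varphi+\varphi s'(u^m)|\nabla u^m|^2\big)\ge0.
\end{equation}

Let $s_\delta$ equal $1$ on $[0,k^m]$, vanish on $[k^m+\delta,\infty)$, and be affine in between. For $s=s_\delta$ the last term in \eqref{eq:renorm} is nonpositive, and $\delta\downarrow0$ gives (i).

Next, the function $e(\lambda):=\iint_{Q\cap\{u^m\le\lambda\}}|\nabla u^m|^2$ is bounded and nondecreasing. Hence $e'$ exists a.e.\ and is integrable on $(0,\infty)$, so there are $b_i\to\infty$ with $\eps_i:=e'(b_i^m)\to0$. Taking $k=b_i$ and $s=1-s_\delta$ in \eqref{eq:renorm} and letting $\delta\downarrow0$, we obtain (ii).

For (iii), fix $0\le\chi\in C_0^\infty(\Omega_T)$ with $\chi=1$ on $Q$. Then
\[
\cL_{u\wedge a}(\chi)=-\iint\big((u\wedge a)\partial_t\chi+(u\wedge a)^m\Delta\chi\big)\le c\,(a+a^m),
\]
and the claim follows from (i) and \eqref{eq:order0}.
\end{proof}

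We denote by $\cS$ the class of measurable functions $v\colon\Omega_T\to[0,\infty]$ such that $v\wedge k$ is a weak supersolution for all $k>0$. By Theorem~\ref{thm:known} and Lemma~\ref{lem:trunc}, it contains all supercaloric functions and all weak supersolutions.

\section{Weak solution to the obstacle problem}\label{sec:weak}

By an \emph{obstacle} we mean a measurable function $\psi\colon\Omega_T\to[0,\infty)$ for which the class of comparison maps
\[
\cK_\psi:=\{w\in\cW:w\ge\psi^m\text{ a.e.\ in }\Omega_T\}
\]
is nonempty. This is the case if $\psi$ is bounded or if $\psi^m\in\cW$. We fix some $w_o\in\cK_\psi$. A \emph{cutoff function} is a product $\zeta=\alpha(t)\eta(x)$ with $0\le\alpha\in C_0^\infty(0,T)$ and $0\le\eta\in C_0^\infty(\Omega)$.

\begin{definition}\label{def:local}
A function $u$ with $u\ge\psi$ a.e.\ and $u^m\in\cV_\loc$ is a \emph{local weak solution to the obstacle problem} if
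\begin{equation}\label{eq:vi}
\cL_u(\zeta w)\ge\cE_u(\zeta)
\end{equation}
for every $w\in\cK_\psi$ and every cutoff function $\zeta$.
\end{definition}

Since neither the obstacle nor a supercaloric function need have a Sobolev trace, we interpret boundary values as follows.

\begin{definition}\label{def:bdry}
Let $u,v\ge0$ be measurable, with $u$ finite a.e. We say that \emph{$u\le v$ on $\partial_p\Omega_T$} if the following two conditions hold.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is $\phi\in L^2(0,T;H^1_0(\Omega))$ with $u^m\le v^m+\eps+\phi$ a.e.
\item[(b)] For every compact $K\subset\Omega$ we have $\frac1\sigma\int_0^\sigma\int_K(u-v)_+\dd x\dd t\to0$ as $\sigma\downarrow0$.
\end{enumerate}
A \emph{weak solution to the obstacle problem with $u=\psi$ on $\partial_p\Omega_T$} is a local weak solution such that $u\le\psi$ on $\partial_p\Omega_T$.
\end{definition}

\begin{remark}\label{rem:defs}
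Written out, \eqref{eq:vi} is the variational inequality of \cite{BLS} and \cite[Definition 3.1]{MS}, with $w$ the $m$-th power of the comparison map. In \cite[Definition 3.2]{MS} one requires in addition that $u\in C([0,T];L^{m+1}(\Omega))$, $u(\cdot,0)=\psi(\cdot,0)$ and $u^m-\psi^m\in L^2(0,T;H^1_0(\Omega))$. These conditions imply (a) and (b), so our uniqueness results apply to the solutions considered there. We neither assume nor assert continuity in time. The global form of the variational inequality is treated in Appendix~\ref{app}.
\end{remark}

\begin{lemma}\label{lem:super}
For any obstacle, a local weak solution is a weak supersolution.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_0^\infty(\Omega_T)$ and choose a cutoff function with $\zeta=1$ on $\spt\varphi$. For $\lambda>0$, the choice $w=w_o+\lambda\varphi$ in \eqref{eq:vi} gives $\lambda\cL_u(\varphi)\ge\cE_u(\zeta)-\cL_u(\zeta w_o)$. Divide by $\lambda$ and let $\lambda\to\infty$.
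\end{proof}

Our hypothesis on the obstacle is that
\begin{equation}\label{eq:H}
\psi^m=g_1+g_2+g_3,\qquad
\begin{cases}
g_1\in C(\Omega_T),\quad g_2\in\cW_\loc,\\
g_3(x,\cdot)\text{ is nonincreasing for a.e.\ }x\in\Omega.
\end{cases}
\end{equation}
The summands may change sign. The following lemma is the only place in the uniqueness proof where \eqref{eq:H} is used. Correcting a time average by the obstacle in order to obtain a comparison map is a device from \cite{BDM,BLS}.

\begin{lemma}\label{lem:contact}
Assume \eqref{eq:H} and let $u$ be a local weak solution. Then, as $h\downarrow0$,
\begin{enumerate}
\item[(i)] $\cD_h^-(u,\zeta)\to0$ for every nonnegative $\zeta\in C_0^\infty(\Omega_T)$;
\item[(ii)] $\cL_u([f]_h^-)\to0$ for every $f\in\cV_c$ with $0\le f\le c\,(u^m-\psi^m)$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $c=1$. Let $\zeta$ be a cutoff function equal to $1$ near $\spt f$, and let $\chi\in C_0^\infty(\Omega_T;[0,1])$ equal $1$ on $\spt\zeta$. For $\eps>0$ put
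\[
w_h:=[u^m-f]_h^-+g_2-[g_2]_h^-+\eps .
\]
We have $u^m-f\ge\psi^m$. On $\spt\chi$ and for small $h$, we also have $[g_1]_h^-\ge g_1-\eps$ and $[g_3]_h^-\ge g_3$. Hence $w_h\ge\psi^m$ a.e.\ on $\spt\chi$, and $\chi w_h+(1-\chi)w_o\in\cK_\psi$.

We insert this map into \eqref{eq:vi}. Since $\zeta(g_2-[g_2]_h^-)\to0$ in $\cW$, and $\zeta[f]_h^-=[f]_h^-$ for small $h$, formula \eqref{eq:defect} gives
\[
\cE_u(\zeta)\le\cL_u(\zeta w_h)=\cE_u(\zeta)-\cD_h^-(u,\zeta)-\cL_u([f]_h^-)+\eps\cL_u(\zeta)+o(1).
\]
Both $\cD_h^-(u,\zeta)$ and $\cL_u([f]_h^-)$ are nonnegative, the latter by Lemma~\ref{lem:super}. As $\eps$ is arbitrary, both tend to zero. This proves (ii). It also proves (i), by taking $f=0$, since every nonnegative test function is dominated by a cutoff function.
\end{proof}

\begin{lemma}\label{lem:noncontact}
If the obstacle $\psi$ is continuous in $\Omega_T$, then every local weak solution $u$ is a weak solution of \eqref{eq:pme} in the open set $\{u_*>\psi\}$.
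\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_0^\infty(\{u_*>\psi\})$. By lower semicontinuity, $u_*^m-\psi^m$ has a positive minimum on $\spt\varphi$. Hence Lemma~\ref{lem:contact}\,(ii) gives $\cL_u(\varphi)=\lim_{h\downarrow0}\cL_u([\varphi]_h^-)=0$. For test functions of arbitrary sign we use \eqref{eq:order0}.
\end{proof}

\section{A comparison principle}\label{sec:comp}

We state the Kato inequality in a form that will also apply to penalized equations.

\begin{proposition}\label{prop:kato}
Let $u$ be a weak supersolution and $v\in\cS$. Suppose that
\begin{enumerate}
\item[(A)] $\cD_h^-(u,\zeta)\to0$ as $h\downarrow0$ for every nonnegative $\zeta\in C_0^\infty(\Omega_T)$;
\item[(B)] there is $b_o>0$ such that
\[
\limsup_{h\downarrow0}\big(\cL_u([f]_h^-)-\cL_{v\wedge b}([f]_h^+)\big)\le0
\]
for all $b\ge b_o$ and all bounded $f\in\cV_c$ with $0\le f\le c\,(u^m-v^m)_+$ for some $c>0$.
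\end{enumerate}
Then, for every nonnegative $\varphi\in C_0^\infty(\Omega_T)$,
\begin{equation}\label{eq:kato}
\iint\big((u-v)_+\partial_t\varphi+(u^m-v^m)_+\Delta\varphi\big)\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\varphi$ and an open set $Q$ with $\spt\varphi\subset Q\Subset\Omega_T$. Let $b_i$ and $\eps_i$ be given by Lemma~\ref{lem:trunc}\,(ii) for $u$. Take $b=b_i\ge b_o$ and $0<a<b$, and set
\[
\bar u:=\max\{a,u\wedge b\},\qquad \bar v:=\max\{a,v\wedge b\},\qquad y:=\bar u-\bar v .
\]
The map $\lambda\mapsto\max\{a,\lambda^{1/m}\wedge b\}$ is nondecreasing and Lipschitz. Therefore $\bar u,\bar v\in\cV_\loc$ and $y_+\le c\,(u^m-v^m)_+$. For $\delta>0$ let
\[
H(r):=1\wedge\frac{r_+}{\delta},\qquad G(r):=\int_0^rH(\xi)\dd\xi,\qquad f:=\varphi H(y).
\]
Then $f$ is admissible in (B).

We begin with the source terms. We have $\bar u=u\wedge b-u\wedge a+a$, and the same relation holds for the $m$-th powers. Hence $\cL_{\bar u}=\cL_{u\wedge b}-\cL_{u\wedge a}$, and likewise for $v$. We apply parts (i) and (ii) of Lemma~\ref{lem:trunc} to $u$, and part (iii) to $v\wedge b$. Together with (B) this gives
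\begin{equation}\label{eq:k1}
\limsup_{h\downarrow0}\big(\cL_{\bar u}([f]_h^-)-\cL_{\bar v}([f]_h^+)\big)\le\kappa:=\big(\eps_i+c\,(a+a^m)\big)\|\varphi\|_\infty ,
\end{equation}
where $c$ depends only on $Q$ and $\Omega_T$.

Next we consider the time terms. Write $d_hg:=\tau_hg-g$. By \eqref{eq:past} and \eqref{eq:future}, the expression in \eqref{eq:k1} equals
\begin{equation}\label{eq:k2}
\frac1h\iint\big(f\,d_h\bar u-\tau_hf\,d_h\bar v\big)+\iint\nabla(\bar u^m-\bar v^m)\cdot\nabla f+o(1).
\end{equation}
The first integrand can be rearranged as
\begin{equation}\label{eq:k3}
\tau_h\varphi\,\big(H(\tau_hy)\,d_hy-d_h\bar u\;d_hH(y)\big)-H(y)\,d_h\varphi\,d_h\bar u .
\end{equation}
The last term contributes $o(1)$ to \eqref{eq:k2}, because $|d_h\varphi|\le ch$ and $d_h\bar u\to0$ in $L^1_\loc$. Since $0\le\delta H'\le1$, for all $r,r'\in\R$ we have
\begin{align*}
H(r')(r'-r)-G(r')+G(r)&=\int_r^{r'}\big(H(r')-H(\xi)\big)\dd\xi\\
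&\ge\delta\int_r^{r'}\big(H(r')-H(\xi)\big)H'(\xi)\dd\xi=\frac\delta2\big(H(r')-H(r)\big)^2 .
\end{align*}
By Young's inequality, the bracket in \eqref{eq:k3} is therefore at least
\[
d_hG(y)-\frac1{2\delta}|d_h\bar u|^2 .
\]
Restricting the integral that defines $I$ to the part of the interval lying in $[a,b]$ shows that $|d_h\bar u|^2\le c(m,a,b)\,I(\tau_hu,u)$. Thus, by (A),
\[
\frac1h\iint\tau_h\varphi\,|d_h\bar u|^2\le c(m,a,b)\,\cD_h^-(u,\varphi)\longrightarrow0 .
\]
Moreover, $\frac1h\iint\tau_h\varphi\,d_hG(y)\to-\iint G(y)\partial_t\varphi$. From \eqref{eq:k1} and \eqref{eq:k2} we conclude that
\begin{equation}\label{eq:k4}
\iint\Big(-G(y)\partial_t\varphi+\nabla(\bar u^m-\bar v^m)\cdot\big(H(y)\nabla\varphi+\varphi\nabla H(y)\big)\Big)\le\kappa .
\end{equation}

It remains to remove the parameters. We have
\[
\nabla(\bar u^m-\bar v^m)=m\bar u^{m-1}\nabla y+m(\bar u^{m-1}-\bar v^{m-1})\nabla\bar v ,
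\]
and $r\mapsto r^{m-1}$ is Lipschitz on $[a,b]$. Since $\nabla H(y)=\delta^{-1}\one_{\{0<y<\delta\}}\nabla y$, it follows that
\[
\nabla(\bar u^m-\bar v^m)\cdot\nabla H(y)\ge-c(m,a,b)\,\one_{\{0<y<\delta\}}|\nabla\bar v||\nabla y| .
\]
The right-hand side tends to zero in $L^1_\loc$ as $\delta\downarrow0$. Letting $\delta\downarrow0$ in \eqref{eq:k4} and integrating by parts, we find
\[
-\iint\big((\bar u-\bar v)_+\partial_t\varphi+(\bar u^m-\bar v^m)_+\Delta\varphi\big)\le\kappa .
\]
Finally, we let $a\downarrow0$ and $i\to\infty$, so that $\kappa\to0$. The two positive parts are bounded by $u$ and $u^m$, respectively, so dominated convergence yields \eqref{eq:kato}.
\end{proof}

Integration in time turns \eqref{eq:kato} into an elliptic inequality. For this reason no regularity of $\partial\Omega$ is needed in the next step.

\begin{proposition}\label{prop:comp}
In the situation of Proposition~\ref{prop:kato}, suppose that $u\le v$ on $\partial_p\Omega_T$. Then $u\le v$ a.e.\ in $\Omega_T$.
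\end{proposition}

\begin{proof}
By Definition~\ref{def:bdry}\,(a), $z:=(u^m-v^m)_+\in L^2(\Omega_T)$. Fix $s\in(0,T)$ and $0\le\eta\in C_0^\infty(\Omega)$, and put $\alpha_\sigma(t)=1\wedge\frac{(t-\sigma)_+}{\sigma}$. After mollification in time we may use $\varphi=\eta(x)\alpha_\sigma(t)(s-t)_+$ in \eqref{eq:kato}. Since $\partial_t\varphi\le\frac T\sigma\eta\one_{\{t<2\sigma\}}$, we obtain
\[
\iint\alpha_\sigma(t)(s-t)_+\,z\,\Delta\eta\ge-\frac T\sigma\int_0^{2\sigma}\!\!\int_\Omega\eta\,(u-v)_+\dd x\dd t .
\]
By Definition~\ref{def:bdry}\,(b), the right-hand side tends to zero as $\sigma\downarrow0$. Hence
\[
Z(x):=\int_0^s(s-t)\,z(x,t)\dd t
\]
is subharmonic in $\Omega$ in the sense of distributions.

Let $\eps>0$, take $\phi$ as in Definition~\ref{def:bdry}\,(a), and put $\Phi:=T\int_0^T\phi_+\dd t\in H^1_0(\Omega)$. The function $Y:=(Z-\eps T^2)_+$ is subharmonic and satisfies $0\le Y\le\Phi$. Being nonnegative and subharmonic, it is locally bounded and thus belongs to $H^1_\loc(\Omega)$. Choose $\Phi_k\in C_0^\infty(\Omega)$ with $\Phi_k\to\Phi$ in $H^1(\Omega)$. Then $Y_k:=(Y-|\Phi-\Phi_k|)_+$ vanishes outside $\spt\Phi_k$, so that $\int_\Omega\nabla Y\cdot\nabla Y_k\dd x\le0$. This gives
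\[
\|\nabla Y_k\|_{L^2(\Omega)}\le\|\nabla(\Phi-\Phi_k)\|_{L^2(\Omega)}\longrightarrow0 .
\]
By Poincar\'e's inequality, $Y_k\to0$ in $L^2(\Omega)$, and hence $Y=0$. Since $\eps$ and $s$ are arbitrary, $z=0$ a.e.
\end{proof}

\section{Minimal supersolution above the obstacle}\label{sec:min}

In this section $\psi$ is an arbitrary obstacle, and \eqref{eq:H} is not assumed.

\begin{definition}\label{def:min}
The \emph{minimal supersolution above $\psi$} is a supercaloric function $u$ with $u\ge\psi$ a.e., such that $u\le v$ everywhere in $\Omega_T$ for every supercaloric $v$ with $v\ge\psi$ a.e.
\end{definition}

\begin{remark}\label{rem:balayage}
There is at most one such function. If $\psi$ is lower semicontinuous and $v\ge\psi$ a.e.\ is supercaloric, then $v=v_*\ge\psi_*\ge\psi$ everywhere. In this case ``a.e.'' may be replaced by ``everywhere'' in the definition, and the minimal supersolution is the balayage $\hat R_\psi$ of \cite{AvLu,MS}.
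\end{remark}

Let $\Omega_1\Subset\Omega_2\Subset\cdots$ be smooth open sets with union $\Omega$, and let $Q_j:=\Omega_j\times(0,T)$. We consider
\begin{equation}\label{eq:pen}
\partial_tu_j-\Delta u_j^m=F_j:=j\,(\psi\wedge j-u_j)_+\quad\text{in }Q_j,
\end{equation}
with zero initial and lateral values in the sense of Theorem~\ref{thm:source}. By that theorem, $F\mapsto j(\psi\wedge j-u_F)_+$ is a contraction of the set $\{0\le F\le j^2\}$ for the norm $\iint_{Q_j}e^{-2jt}|F|$. Hence \eqref{eq:pen} has a bounded solution, which we extend by zero to $\Omega_T$. For $r,\lambda\ge0$ we put
\[
J(r,\lambda):=\int_0^r(\xi^m-\lambda)_+\dd\xi .
\]

\begin{lemma}\label{lem:pen}
The solutions of \eqref{eq:pen} have the following properties.
\begin{enumerate}
\item[(i)] $\cL_{u_j}(\zeta w)\ge\cE_{u_j}(\zeta)$ for all $w\in\cK_\psi$ and $0\le\zeta\in C_0^\infty(Q_j)$.
\item[(ii)] $u_j\le u_{j+1}$ a.e., and $u_j\le v$ a.e.\ for every $v\in\cS$ with $v\ge\psi$ a.e.
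\item[(iii)] Let $w\in L^2(0,T;H^1(\Omega))$ satisfy $\partial_tw\in L^1(\Omega_T)$ and $w\ge\psi^m$ a.e. Then $f_j:=(u_j^m-w)_+$ belongs to $L^2(0,T;H^1_0(\Omega))$, and for a.e.\ $t$,
\begin{equation}\label{eq:energy}
\int_{\Omega\times\{t\}}J(u_j,w)\dd x+\frac12\iint_{\Omega_t}|\nabla f_j|^2\le\iint_{\Omega_t}\Big(\frac12|\nabla w|^2+u_j|\partial_tw|\Big),
\end{equation}
where $\Omega_t=\Omega\times(0,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:pen}, both quantities $\cL_{u_j}(\zeta[u_j^m]_h^\pm)$ converge to $\iint F_j\zeta u_j^m$. Since $\cD_h^\pm\ge0$, formula \eqref{eq:defect} shows that $\cD_h^\pm(u_j,\zeta)\to0$ and $\cE_{u_j}(\zeta)=\iint F_j\zeta u_j^m$. Therefore
\[
\cL_{u_j}(\zeta w)-\cE_{u_j}(\zeta)=\iint\zeta F_j\,(w-u_j^m)\ge0,
\]
because $u_j^m<\psi^m\le w$ wherever $F_j>0$.

(ii) We apply Proposition~\ref{prop:comp} in $Q_j$ with $u=u_j$. Condition (A) has just been verified, and $u_j\le0$ on $\partial_pQ_j$. Let $f$ be as in (B). If $v\in\cS$ and $v\ge\psi$, then $F_j=0$ on $\{u_j>v\}$. Hence $\cL_{u_j}([f]_h^-)\to\iint F_jf=0$, and (B) holds. If $v=u_{j+1}$ and $b_o>\sup u_{j+1}$, then the limit in (B) equals $\iint(F_j-F_{j+1})f$. This is nonpositive, since $F_j\le F_{j+1}$ on $\{u_j>u_{j+1}\}$.

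(iii) Since $0\le f_j\le u_j^m$, we have $f_j\in L^2(0,T;H^1_0(\Omega_j))$. Moreover, $F_jf_j=0$. For $0\le\alpha\in C_0^\infty(0,T)$, the function $[\alpha f_j]_h^+$ lies in $H^1_0(0,T;H^1_0(\Omega_j))$ and may be used to test \eqref{eq:pen}. As in \eqref{eq:future}, we get
\[
\frac1h\iint\alpha\,(u_j-\tau_{-h}u_j)f_j+\iint\alpha\nabla u_j^m\cdot\nabla f_j\longrightarrow0 .
\]
The function $J(\cdot,\lambda)$ is convex, and $|J(r,\lambda)-J(r,\lambda')|\le r|\lambda-\lambda'|$. Thus
\[
(u_j-\tau_{-h}u_j)f_j\ge J(u_j,w)-\tau_{-h}J(u_j,w)-\tau_{-h}u_j\,|w-\tau_{-h}w| .
\]
As $u_j$ is bounded, we may let $h\downarrow0$ to obtain
\[
\iint\big(-\alpha'J(u_j,w)+\alpha\nabla u_j^m\cdot\nabla f_j\big)\le\iint\alpha\,u_j|\partial_tw| .
\]
Here $\nabla u_j^m\cdot\nabla f_j\ge\frac12|\nabla f_j|^2-\frac12|\nabla w|^2$. Furthermore, $0\le J(u_j,w)\le u_j^{m+1}$, and the latter tends to zero in $L^1(\Omega)$ as $t\downarrow0$. Letting $\alpha$ approximate $\one_{(0,t)}$ gives \eqref{eq:energy}.
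\end{proof}

\begin{theorem}\label{thm:min}
For every obstacle $\psi$, the minimal supersolution $u$ above $\psi$ exists and is a local weak solution to the obstacle problem. It lies a.e.\ below every local weak solution. For each $w\in\cK_\psi$ we have $(u^m-w)_+\in L^2(0,T;H^1_0(\Omega))$ and, for a.e.\ $t$,
\begin{equation}\label{eq:init}
\int_{\Omega\times\{t\}}J(u,w)\dd x\le c(m,T)\iint_{\Omega_t}\big(|\nabla w|^2+|\partial_tw|^q+w^q\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $u$ be the increasing limit of $u_j$, and let $w\in\cK_\psi$. From $J(r,\lambda)\ge\frac1{m+1}r^{m+1}-r\lambda$ and Young's inequality we get
\[
u_j^{m+1}\le c\,\big(J(u_j,w)+w^q\big),\qquad u_j|\partial_tw|\le u_j^{m+1}+|\partial_tw|^q .
\]
By Gronwall's lemma, the left-hand side of \eqref{eq:energy} is bounded by the right-hand side of \eqref{eq:init}, uniformly in $j$. This proves \eqref{eq:init} and $(u^m-w)_+\in L^2(0,T;H^1_0(\Omega))$. By monotone convergence it also shows that $u_j\to u$ in $L^{m+1}(\Omega_T)$ and $u_j^m\to u^m$ in $L^2(\Omega_T)$.

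Let $\zeta$ be a cutoff function and let $j$ be large. Lemma~\ref{lem:pen}\,(i), applied with $\zeta^2$ and $w_o$, gives
\[
\iint\zeta^2|\nabla u_j^m|^2\le\cL_{u_j}(\zeta^2w_o)+\iint\Big(\frac{u_j^{m+1}}{m+1}\partial_t\zeta^2-2\zeta u_j^m\nabla u_j^m\cdot\nabla\zeta\Big).
\]
On the right, $\nabla u_j^m$ always appears with a factor $\zeta$ and can be absorbed by Young's inequality. Hence $\nabla u_j^m\rightharpoonup\nabla u^m$ weakly in $L^2_\loc(\Omega_T)$, and $u^m\in\cV_\loc$. It follows that $\cL_{u_j}(\zeta w)\to\cL_u(\zeta w)$ and $\cE_u(\zeta)\le\liminf_j\cE_{u_j}(\zeta)$, so $u$ satisfies \eqref{eq:vi}. Moreover,
\[
\iint\zeta\,(\psi\wedge j-u_j)_+=\frac1j\,\cL_{u_j}(\zeta)\longrightarrow0 ,
\]
and Fatou's lemma gives $u\ge\psi$ a.e. Thus $u$ is a local weak solution.

By Lemma~\ref{lem:pen}\,(ii), $u\le v$ a.e.\ for every $v\in\cS$ with $v\ge\psi$ a.e. In view of Lemma~\ref{lem:super}, this includes all local weak solutions. By Theorem~\ref{thm:known}, the representative $u_*$ is supercaloric, and $u_*\le v_*=v$ everywhere if $v$ is supercaloric. So $u_*$ is the minimal supersolution.
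\end{proof}

\section{Connection between the two notions}\label{sec:conn}

We first apply the comparison principle to solutions of the obstacle problem.

\begin{proposition}\label{prop:obst}
Let $\psi$ be an obstacle satisfying \eqref{eq:H}, let $u$ be a local weak solution, and let $v\in\cS$ satisfy $v\ge\psi$ a.e. Then the Kato inequality \eqref{eq:kato} holds. If in addition $u\le v$ on $\partial_p\Omega_T$, then $u\le v$ a.e.\ in $\Omega_T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:super}, $u$ is a weak supersolution, and Lemma~\ref{lem:contact}\,(i) gives (A). Let $f$ be as in (B). Since $(u^m-v^m)_+\le u^m-\psi^m$, Lemma~\ref{lem:contact}\,(ii) gives $\cL_u([f]_h^-)\to0$, while $\cL_{v\wedge b}([f]_h^+)\ge0$. Hence Propositions~\ref{prop:kato} and~\ref{prop:comp} apply.
\end{proof}

\begin{theorem}\label{thm:main}
Let $m>0$, let $\Omega\subset\R^n$ be bounded and open, and let $\psi$ be an obstacle.
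\begin{enumerate}
\item[(i)] Suppose that $\psi$ satisfies \eqref{eq:H}. If $u$ is a weak solution to the obstacle problem with $u=\psi$ on $\partial_p\Omega_T$, then $u_*$ is the minimal supersolution above $\psi$. In particular, $u$ is unique up to a null set.
\item[(ii)] Suppose that $\psi^m\in C(\overline{\Omega_T})+\cW$, or that $\psi$ is bounded and compactly supported in $\Omega_T$. Then the minimal supersolution above $\psi$ is a weak solution to the obstacle problem with $u=\psi$ on $\partial_p\Omega_T$.
\end{enumerate}
Consequently, if $\psi^m\in C(\overline{\Omega_T})+\cW$, there is exactly one weak solution, and it is the minimal supersolution above $\psi$.
\end{theorem}

\begin{remark}
If $\psi$ is continuous, then by Remark~\ref{rem:balayage} and Lemma~\ref{lem:noncontact} the function $u_*$ equals $\hat R_\psi$ everywhere and solves \eqref{eq:pme} in $\{u_*>\psi\}$. It is therefore also the minimal supersolution in the sense of \cite[Definition 4.1]{MS}. A continuous solution satisfies $u=u_*$, so Theorem~\ref{thm:main} contains \cite[Theorem 5.2]{MS}. If $\psi^m\in\cW$, then Theorem~\ref{thm:min} with $w=\psi^m$ shows that $u^m-\psi^m\in L^2(0,T;H^1_0(\Omega))$.
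\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Lemma~\ref{lem:super} and Theorem~\ref{thm:known}, $u_*$ is supercaloric and $u_*=u\ge\psi$ a.e. Let $v$ be supercaloric with $v\ge\psi$ a.e. Since $u\le\psi$ on $\partial_p\Omega_T$, we also have $u\le v$ on $\partial_p\Omega_T$. Proposition~\ref{prop:obst} yields $u\le v$ a.e., and so $u_*\le v_*=v$ everywhere.

(ii) Let $u$ be the minimal supersolution. By Theorem~\ref{thm:min}, it remains to show that $u\le\psi$ on $\partial_p\Omega_T$.

If $\psi$ is bounded and compactly supported, choose $w\in\cK_\psi\cap C_0^\infty(\Omega_T)$. Then $u^m\le w+(u^m-w)_+\in L^2(0,T;H^1_0(\Omega))$, and \eqref{eq:init} shows that $u=0$ a.e.\ for small times.

Now let $\psi^m=g_1+g_2$ with $g_1\in C(\overline{\Omega_T})$ and $g_2\in\cW$. Given $\delta>0$, there is $\eps\in(0,\delta)$ such that
\begin{equation}\label{eq:elem}
\big((1+\delta)r+\delta\big)^m\ge r^m+2\eps\quad\text{for all }r\ge0,
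\end{equation}
since the difference of the two powers is positive, continuous, and tends to infinity with $r$. Choose a polynomial $P$ with $g_1\le P\le g_1+\eps$ on $\overline{\Omega_T}$, and put $w:=P+g_2\in\cK_\psi$. Then
\[
u^m\le\psi^m+\delta+(u^m-w)_+ ,
\]
which proves condition (a) of Definition~\ref{def:bdry}. By \eqref{eq:elem}, we have $\xi^m-w\ge\eps$ whenever $\xi\ge(1+\delta)\psi+\delta$. Therefore
\[
u-\psi\le\delta(1+\psi)+\eps^{-1}J(u,w).
\]
Since $\psi\le w_o^{1/m}\in L^\infty(0,T;L^1(\Omega))$, estimate \eqref{eq:init} gives
\[
\limsup_{\sigma\downarrow0}\frac1\sigma\iint_{\Omega_\sigma}(u-\psi)\le c\,\delta
\]
with $c$ independent of $\delta$. This proves condition (b).
\end{proof}

Proposition~\ref{prop:obst} also covers boundary data other than the obstacle.

\begin{corollary}\label{cor:unique}
Let $u_1,u_2$ be local weak solutions with obstacles $\psi_1\le\psi_2$, where $\psi_1$ satisfies \eqref{eq:H}. If $u_1\le u_2$ on $\partial_p\Omega_T$, then $u_1\le u_2$ a.e. In particular, two local weak solutions with the same obstacle satisfying \eqref{eq:H} agree a.e.\ if $u_1^m-u_2^m\in L^2(0,T;H^1_0(\Omega))$ and they attain the same initial values in $L^1_\loc(\Omega)$.
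\end{corollary}

\begin{proof}
By Lemma~\ref{lem:super} we may take $v=u_2$ in Proposition~\ref{prop:obst}.
\end{proof}

The last result of this section extends \cite[Proposition 5.4]{MS} to all $m>0$ and to arbitrary open sets. In contrast to \cite[Theorem 3.1]{AvLu}, it requires no positivity.

\begin{corollary}
Let $u\in C(\Omega_T)$ be a weak supersolution that is a weak solution of \eqref{eq:pme} in an open set $D\subset\Omega_T$, and let $v$ be supercaloric in $\Omega_T$. If $u\le v$ in $\Omega_T\setminus D$ and on $\partial_p\Omega_T$, then $u\le v$ everywhere in $\Omega_T$.
\end{corollary}

\begin{proof}
The difference $[u^m]_h^+-[u^m]_h^-$ tends to zero locally uniformly. By \eqref{eq:order0} and \eqref{eq:defect}, it follows that $\cD_h^+(u,\zeta)+\cD_h^-(u,\zeta)\to0$, which gives (A).

Let $f$ be as in (B) and let $\eps>0$. By semicontinuity, $E:=\spt f\cap\{u^m-v^m\ge\eps\}$ is a compact subset of $D$. Choose $0\le\chi\in C_0^\infty(D)$ equal to $1$ near $E$, and a cutoff function $\zeta$ equal to $1$ near $\spt f$. For small $h$ we have $[f]_h^-\le c\eps\zeta+\|f\|_\infty\chi$. Since $\cL_u(\chi)=0$, this gives $\cL_u([f]_h^-)\le c\eps\cL_u(\zeta)$, and (B) follows. We conclude by Proposition~\ref{prop:comp} and Theorem~\ref{thm:known}.
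\end{proof}

\section{Optimality of the assumptions}\label{sec:counter}

Lindqvist and Parviainen \cite[Section 5]{LP} observed that uniqueness can fail for an irregular obstacle if only smooth comparison maps are admitted. We show that this happens for the full class $\cK_\psi$, immediately below the exponent $q$. The construction uses periodic arrays of small sets, in the spirit of \cite{CM}.

\begin{theorem}\label{thm:counter}
Let $n\ge2$, $m>0$, and let $\Omega\subset\R^n$ be nonempty, bounded and open. There is a lower semicontinuous obstacle $\psi\colon\Omega_T\to[0,1]$ with compact support and
\[
\psi^m\in L^2(0,T;H^1_0(\Omega)),\qquad\partial_t\psi^m\in L^p(\Omega_T)\quad\text{for all }1\le p<\tfrac{m+1}m,
\]
for which there are two different weak solutions with $u=\psi$ on $\partial_p\Omega_T$. In particular, one of them is not the minimal supersolution above $\psi$.
\end{theorem}

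\begin{proof}
Write $x=(x',x'')$ with $x'\in\R^2$. For a large integer $j$ put
\[
\ell=j^{-2},\qquad r=e^{-j},\qquad\theta=\frac{r^2}{\ell^2},\qquad L=\Big(\frac\theta j\Big)^{1/q},\qquad\sigma=j^{-5}L .
\]
With $\gamma(s):=1\wedge(2-s)_+$, define
\[
\chi_j(x,t):=\gamma\Big(\frac{\dist(x',\ell\Z^2)}r\Big)\,\gamma\Big(\frac{\dist(t,L\Z)}\sigma\Big).
\]
The set $\Omega_T\cap\spt\chi_j$ has measure at most $c\,\theta j^{-5}$. Here and below, $c$ is independent of $j$. Hence
\begin{equation}\label{eq:small}
\begin{aligned}
\iint\big(\chi_j^2+|\nabla\chi_j|^2\big)&\le c\,\theta j^{-5}r^{-2}=\frac cj,\\
\iint|\partial_t\chi_j|^p&\le c\,\theta\sigma^{-p}=c\,j^{5p+p/q}\,\theta^{1-p/q}.
\end{aligned}
\end{equation}
For $p<q$, the last expression decays exponentially in $j$.

Fix $\Psi\in C_0^\infty(\Omega_T;[0,1])$ with $\Psi\not\equiv0$. For a large integer $N$, define $\psi$ by
\[
\psi^m:=\Psi\,\sup_{i\ge N}\chi_{4^i}.
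\]
This function is lower semicontinuous and compactly supported. The weak derivatives of the supremum are bounded in modulus by the sum of the moduli of the derivatives of the $\chi_{4^i}$. By \eqref{eq:small}, $\psi^m$ therefore has the asserted regularity, and
\begin{equation}\label{eq:small2}
\|\psi^m\|_{L^2(0,T;H^1(\Omega))}+\|\partial_t\psi^m\|_{L^1(\Omega_T)}\longrightarrow0\quad\text{as }N\to\infty .
\end{equation}

We claim that every $w\in\cK_\psi$ satisfies $w\ge\Psi$ a.e. The function $f:=(\Psi-w)_+$ belongs to $\cW_c$, and we extend it by zero to $\R^{n+1}$. Let $j=4^i$ with $i\ge N$, and let $A:=\{x:\dist(x',\ell\Z^2)<r\}$. Then $f=0$ a.e.\ on $\{\chi_j=1\}$. So for a.e.\ $x\in A$, the absolutely continuous function $f(x,\cdot)$ vanishes on $L\Z$. By H\"older's inequality,
\begin{equation}\label{eq:c1}
\frac1\theta\iint_{A\times\R}f\le\frac L\theta\iint_{A\times\R}|\partial_tf|\le c\,L\theta^{-1/q}\|\partial_tf\|_{L^q}=c\,j^{-1/q}\|\partial_tf\|_{L^q}.
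\end{equation}
Next, let $S\subset\R^2$ be a square of side $\ell$ centred at a point of $\ell\Z^2$, and let $B_r$ be the concentric disc of radius $r$. The chain $B_r\subset B_{2r}\subset B_{4r}\subset\dots\subset S$ has at most $cj$ members. By Poincar\'e's inequality in the plane, the means of $g\in H^1(S)$ over two consecutive members differ by at most $c\|\nabla g\|_{L^2(S)}$. Thus
\[
\int_Sg\dd x'\le\frac1{\pi\theta}\int_{B_r}g\dd x'+c\,j\ell^2\|\nabla g\|_{L^2(S)} .
\]
We apply this to $g=f(\cdot,x'',t)$ and sum over the at most $c\ell^{-2}$ relevant squares. Integrating in $(x'',t)$ and using the Cauchy--Schwarz inequality and \eqref{eq:c1}, we obtain
\[
\iint f\le c\,j^{-1/q}\|\partial_tf\|_{L^q}+c\,j\ell\,\|\nabla f\|_{L^2}.
\]
The right-hand side tends to zero as $i\to\infty$. Hence $f=0$, and the claim is proved.

Let $\tilde\psi:=\Psi^{1/m}\ge\psi$. By the claim, $\cK_\psi=\cK_{\tilde\psi}$. The weak solution $\tilde u$ for the obstacle $\tilde\psi$, given by Theorem~\ref{thm:main}, is therefore a local weak solution for $\psi$. Since $\tilde\psi$ has compact support, $\tilde u\le0$ on $\partial_p\Omega_T$. So $\tilde u$ is a weak solution with $\tilde u=\psi$ on $\partial_p\Omega_T$, and $\|\tilde u^m\|_{L^2}\ge\|\Psi\|_{L^2}$.

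By Theorem~\ref{thm:main}\,(ii), the minimal supersolution $u$ above $\psi$ is also a weak solution with these boundary values. It is the limit of the penalized solutions $u_j$, and $u_j\le1$ by Lemma~\ref{lem:pen}\,(ii). Estimate \eqref{eq:energy} with $w=\psi^m$ and Poincar\'e's inequality give
\[
\|u^m\|_{L^2}\le\|\psi^m\|_{L^2}+c\,\big(\|\nabla\psi^m\|_{L^2}^2+\|\partial_t\psi^m\|_{L^1}\big)^{1/2}.
\]
By \eqref{eq:small2}, this is less than $\|\Psi\|_{L^2}$ if $N$ is large. Then $u\ne\tilde u$.
\end{proof}

\begin{remark}
The failure is not caused by our weak formulation of the boundary values, or by the absence of time continuity in Definition~\ref{def:local}. If $\Omega$ is smooth, the existence theorems in \cite{BLS} and \cite[Theorem 3.3]{MS} provide a solution for $\tilde\psi$ with all the properties listed in Remark~\ref{rem:defs}. By uniqueness, it equals the nonminimal solution $\tilde u$.
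\end{remark}

\section*{}
\appendix

\section{On the global form of the variational inequality}\label{app}

In \cite{AvLu,BLS} the variational inequality is also stated without a spatial cutoff, for comparison maps with prescribed lateral values. For completeness we show that this implies \eqref{eq:vi} for every $m>0$. The argument is that of \cite[Lemma A.4]{MS}, written with Steklov averages. When $u^m\in\cV$, the formulas for $\cL_u$ and $\cE_u$, as well as \eqref{eq:defect}, remain valid for test functions that have compact support in time only.

\begin{lemma}
Let $\psi^m\in\cW$, and let $u\ge\psi$ satisfy $u^m\in\cV$ and $u^m-\psi^m\in L^2(0,T;H^1_0(\Omega))$. Suppose that $\cL_u(\alpha w)\ge\cE_u(\alpha)$ for all $0\le\alpha\in C_0^\infty(0,T)$ and all $w\in\cK_\psi$ with $w-\psi^m\in L^2(0,T;H^1_0(\Omega))$. Then $u$ is a local weak solution to the obstacle problem.
\end{lemma}

\begin{proof}
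Let $w\in\cK_\psi$ and let $\alpha\eta$ be a cutoff function. We may assume that $\eta\le1$. Choose $\beta\in C_0^\infty((0,T);[0,1])$ with $\beta=1$ on $\spt\alpha$. For small $h$, the map
\[
w_h:=\eta w+(1-\eta)\big(\psi^m+\beta\,[u^m-\psi^m]_h^-\big)
\]
is admissible in the hypothesis. Since $\alpha(\psi^m-[\psi^m]_h^-)\to0$ in $\cW$, formula \eqref{eq:defect} yields
\[
\cE_u(\alpha)\le\cL_u(\alpha w_h)\le\cL_u(\alpha\eta w)+\cE_u\big(\alpha(1-\eta)\big)+o(1).
\]
As $\cE_u$ is linear in its argument, this is \eqref{eq:vi}.
\end{proof}

The weak solutions of \cite{AvLu,BLS} attain their initial values in $L^{m+1}(\Omega)$ by \cite[Lemma 5.2]{BLS}. Theorem~\ref{thm:main} therefore applies to them, and the question in \cite{AvLu} has an affirmative answer.

\end{document}
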